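\documentclass[oneside,a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}

\def\PP{\mathbb{P}}
\def\EE{\mathbb{E}}
\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\def\B{\mathcal{B}}
\def\D{\mathcal{D}}
\def\E{\mathcal{E}}
\def\F{\mathcal{F}}
\def\G{\mathcal{G}}
\def\ind{{\bf 1}}
\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\supp}{supp}

\title[Local limit theorems for arbitrary RWRS]
{Convergence in law implies the local limit theorem for random walks in random scenery}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Random walk in random scenery; local limit theorem; quenched limit theorem; stochastic compactness}

\begin{document}

\begin{abstract}
A random walk in random scenery is the sum $Z_n=\xi_{S_0}+\dots+\xi_{S_{n-1}}$ of the values of an i.i.d.\ real field $\xi$ along an independent random walk $S$ on $\ZZ^d$. Castell, Guillotin-Plantard, P\`ene and Schapira proved a local limit theorem for $Z_n$ when the steps and the scenery lie in normal domains of attraction of stable laws, the scenery being integer valued or strongly nonlattice. We remove all these assumptions. For every nondeterministic walk and every scenery, if $(Z_n-a_n)/b_n$ has a nondegenerate limit in law, then this limit has a smooth density and the uniform local limit theorem holds. The same implication is true for the joint law at several times. It is also true under the quenched law, for almost every scenery.
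\end{abstract}
\maketitle

\section{Introduction}

\subsection{About the model.}
Let $S_n=X_1+\dots+X_n$ be a random walk on $\ZZ^d$, $d\ge1$, with i.i.d.\ steps and $S_0=0$. Let $\xi=(\xi_y,y\in\ZZ^d)$ be an i.i.d.\ family of real random variables, independent of $S$. The associated \emph{random walk in random scenery} (RWRS) is
$$Z_n:=\sum_{k=0}^{n-1}\xi_{S_k}=\sum_yN_n(y)\xi_y,\qquad N_n(y):=\#\{0\le k<n\,:\,S_k=y\}.$$
We write $\PP$ for the annealed law, $\PP^\xi:=\PP(\,\cdot\mid\xi)$ for the quenched law, and $\varphi$ for the characteristic function of $\xi_0$.

The first limit theorems for $Z_n$ are due to Kesten and Spitzer \cite{KS} and Borodin \cite{Bor}, and to Bolthausen \cite{Bol} in the plane. In the usual setting, $X_1$ and $\xi_0$ lie in the normal domains of attraction of strictly stable laws with indices $\alpha$ and $\beta$. For $d=1<\alpha$, the order of $Z_n$ is then $n^{1-1/\alpha+1/(\alpha\beta)}$, and the limit is a mixture of stable laws.

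The local theory starts with Castell, Guillotin-Plantard, P\`ene and Schapira \cite{CGPS1}. They work in this setting with $d=1$ and $\alpha\ne1$, and they require $\xi_0$ to be either integer valued or strongly nonlattice, that is $\limsup_{|u|\to\infty}|\varphi(u)|<1$. The last condition fails for every discrete law, so that a centered scenery with values in $\{-1,0,\sqrt2\}$, each taken with positive probability, is not covered. With the same assumptions on the scenery, the cases $\alpha=d\in\{1,2\}$ are treated in \cite{CGP}, where the extension to $\alpha<d$ is also pointed out. A local theorem at several times is proved in \cite{CGPS2} for centered walks on $\ZZ$ with moments of all orders and square integrable integer sceneries; see also \cite{Pene}. Whether the second moment of the scenery is needed is left open in \cite{CGPS2}.

Under $\PP^\xi$, central limit theorems are known for a class of transient walks \cite{GP} and for planar walks \cite{GPS}, while for the simple walk on $\ZZ$ the law of $n^{-3/4}Z_n$ does not converge almost surely \cite{GHS}. We know of no published quenched local limit theorem for $Z_n$.

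For sums of i.i.d.\ variables, the theorems of Gnedenko \cite{GK} and Stone \cite{Stone} give the local theorem as soon as there is a nondegenerate limit law. The purpose of this paper is to prove the same statement for RWRS, both annealed and quenched.

\subsection{The results.}
Our only standing assumption is that \emph{neither $X_1$ nor $\xi_0$ is almost surely constant}. Nothing is lost here: if $X_1$ is a nonzero constant, $Z_n$ is a sum of i.i.d.\ variables, and if $X_1=0$, then $Z_n=n\xi_0$.

The scenery is \emph{lattice} if $\xi_0\in v+h\ZZ$ a.s.\ for some $v\in\RR$ and $h>0$. In this case $h$ will always be the largest such number, so that each interval $[x,x+h)$ contains exactly one point of the set $nv+h\ZZ$ which carries $Z_n$. In the nonlattice case, $h$ is any fixed positive number. Given $a_n\in\RR$ and $b_n>0$, set
$$f_n(x):=\frac{b_n}h\,\PP\big(Z_n\in a_n+b_nx+[0,h)\big),\qquad
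f_n^\xi(x):=\frac{b_n}h\,\PP^\xi\big(Z_n\in a_n+b_nx+[0,h)\big).$$
A law is called nondegenerate if it is not a Dirac mass.

\begin{thm}\label{annealed}{\bf Annealed case.}\\
Assume that $(Z_n-a_n)/b_n$ converges in distribution to a nondegenerate law. Then $b_n\to\infty$, the limit has a $C^\infty$ density $f$, and
$$\lim_{n\to\infty}\ \sup_{x\in\RR}|f_n(x)-f(x)|=0.$$
\end{thm}

\begin{thm}\label{quenched}{\bf Quenched case.}\\
Let $a_n$ and $b_n$ be deterministic. Assume that, for almost every $\xi$, the law of $(Z_n-a_n)/b_n$ under $\PP^\xi$ converges to a nondegenerate law. Then $b_n\to\infty$, the limit does not depend on $\xi$ and has a $C^\infty$ density $f$, and for almost every $\xi$,
$$\lim_{n\to\infty}\ \sup_{x\in\RR}|f^\xi_n(x)-f(x)|=0.$$
\end{thm}

In both theorems the hypothesis is necessary. Indeed $f_n$ is the density of $(Z_n-hU-a_n)/b_n$, with $U$ independent and uniform on $[0,1]$, and Scheff\'e's lemma applies. Theorem \ref{annealed} contains the local asymptotics for RWRS of \cite{CGPS1,CGP}. Theorem \ref{quenched} turns every quenched central limit theorem with deterministic centering, for instance the planar one of \cite{GPS}, into a local theorem.

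Our next result identifies $b_n$, and it does not require a limit along the whole sequence. Let $\tilde\xi$ be the difference of two independent copies of $\xi_0$, and set
$$g_n:=\sum_{k=0}^{n-1}\PP(S_k=0),\qquad r_n:=\frac n{g_n},\qquad\Psi(u):=\EE\big[\min(1,u^2\tilde\xi^2)\big]\quad(u\ge0).$$
We will see that $r_n\to\infty$. For large $n$, let $u_n$ be the smallest solution of $\Psi(u)=1/r_n$; for the remaining $n$, let $u_n=1$. The natural scale of $Z_n$ is
$$B_n:=g_n/u_n.$$
A sequence of random variables is \emph{stochastically compact} if it is tight and all its limit laws are nondegenerate. We use Feller's condition \cite{Feller} in the form
\begin{equation}\tag{F}\label{F}
\text{there is $\lambda>1$ such that $\Psi(\lambda u)\ge2\Psi(u)$ for all small $u>0$.}
\end{equation}
It holds in the domain of attraction, normal or not, of every stable law. For integers $n_1,\dots,n_k\ge1$, let $\Delta\in\RR^k$ be the vector of the increments
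$$\Delta_j:=Z_{n_1+\dots+n_j}-Z_{n_1+\dots+n_{j-1}}.$$
The notation $\asymp$ means that the ratio is bounded above and below by positive constants.

\begin{thm}\label{compact}{\bf Stochastically compact case.}
\begin{itemize}
\item[(i)] There exist $a_n,b_n$ such that $(Z_n-a_n)/b_n$ is stochastically compact if and only if \eqref{F} holds. In that case necessarily $b_n\asymp B_n$, and one may take $b_n=B_n$ and $a_n$ a median of $Z_n$.
\end{itemize}
Assume now \eqref{F}, and fix $k\ge1$.
\begin{itemize}
\item[(ii)] Uniformly in $n_1,\dots,n_k\ge1$,
$$\sup_{x\in\RR^k}\PP\big(\Delta\in x+[0,h)^k\big)\asymp(B_{n_1}\cdots B_{n_k})^{-1}.$$
\item[(iii)] Consider a sequence of parameters $(n_j,a_j,b_j)_{j\le k}$, with $\min_jn_j\to\infty$ and $b_j\asymp B_{n_j}$, along which $((\Delta_j-a_j)/b_j)_{j\le k}$ converges in distribution. Then the limit has a $C^\infty$ density $f$ and, uniformly in $x\in\RR^k$,
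$$h^{-k}\,b_1\cdots b_k\;\PP\big(\Delta_j\in a_j+b_jx_j+[0,h)\text{ for all }j\le k\big)\longrightarrow f(x).$$
\item[(iv)] Let $b_n\asymp B_n$, and allow $a_n$ to depend on $\xi$. Assume that, along a subsequence, the law $\mu_n^\xi$ of $(Z_n-a_n)/b_n$ under $\PP^\xi$ converges in distribution to a random probability measure $\mu$. Then $\mu$ has a.s.\ a $C^\infty$ density $f$, and there is a coupling under which $\sup_x|f_n^\xi(x)-f(x)|\to0$ in probability along this subsequence.
\end{itemize}
\end{thm}

Thus stochastic compactness does not depend on the walk. Combined with \cite{KS}, part (iii) gives the local theorem at several times for all $\alpha\in(1,2]$ and $\beta\in(0,2]$, which answers the question of \cite{CGPS2} mentioned above. Part (iv) is the relevant quenched statement when there is no almost sure limit. If $a_n$ is a median of $Z_n$, the random measures $\mu_n^\xi$ are tight by (i), so every subsequence has a further subsequence to which (iv) applies.

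For the sceneries of \cite{CGPS1} we obtain an explicit formula, valid for every walk.

\begin{coro}\label{stable}{\bf Normal domain of attraction, arbitrary walk.}\\
Let $\phi$ and $f_\beta$ be the characteristic function and the density of a nondegenerate strictly stable law of index $\beta\in(0,2]$. Assume that $\varphi(u)-\phi(u)=o(|u|^\beta)$ as $u\to0$, and set $|N_n|_\beta:=(\sum_yN_n(y)^\beta)^{1/\beta}$. Then, uniformly in $x\in\RR$,
$$\PP\big(Z_n\in x+[0,h)\big)=h\,\EE\Big[|N_n|_\beta^{-1}f_\beta\big(x/|N_n|_\beta\big)\Big]+o\big(g_n^{-1}r_n^{-1/\beta}\big).$$
\end{coro}

We do not obtain rates of convergence. Also, when the centering depends on the scenery, we only prove convergence in probability.

\subsection{Outline of the proof.}
Everything rests on one inequality. Set
$$\psi(u):=1-|\varphi(u)|^2,\qquad\Lambda_n(t):=r_n\max_{1\le j\le g_n}\psi(jt),$$
where $j$ is an integer, and
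$$M_n(t):=\sum_{x\in\ZZ^d}\Big|\EE^\xi\big[e^{itZ_n}\ind_{\{S_n=x\}}\big]\Big|.$$
The random variable $M_n(t)\in[0,1]$ dominates the quenched characteristic function of $Z_n$, and its mean dominates the annealed one.

\begin{thm}\label{fourier}{\bf Fourier estimate.}\\
There exist $c,C>0$, depending only on the law of $X_1$, such that for all $n\ge1$ and $t\in\RR$,
$$\EE[M_n(t)]\le C\exp\big(-c\,\Lambda_n(t)^{1/6}\big).$$
\end{thm}

To prove it, we compare two bridges of length $m$ with the same endpoints. By moving excursions along a path, we show that their local times differ in a way which is visible at frequency $t$, on a number of sites of order $r_m$. This surgery descends from the ``peaks'' of \cite{CGPS1}, but it acts at the scale $g_m$ of the local time and uses no regularity in the space variable. We then place many such bridges along the walk, far enough apart to see mostly different parts of the scenery. Conditioning on the endpoints of blocks is a standard device for Markov chains, see for instance \cite{DS}.

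Theorem \ref{fourier} is used twice. First it shows that tightness forces a lower bound on $b_n$, from which \eqref{F} follows. Then \eqref{F} makes the estimate integrable, as in the theory of i.i.d.\ sums \cite{Feller,GJP}. For Theorem \ref{quenched} we also need high moments of $M_n(t)$. We control them up to an order $p_n$, which is roughly the number of independent walks of length $n$ that can avoid each other. A change of measure on the scenery shows that almost sure convergence is only possible if $p_n$ is large enough for the Borel--Cantelli argument to work.

Section \ref{sec:fourier} contains the proof of Theorem \ref{fourier}. The scale of $Z_n$ is studied in Section \ref{sec:scale}, and Theorems \ref{annealed} and \ref{compact} and Corollary \ref{stable} are completed in Section \ref{sec:local}. Theorem \ref{quenched} is proved in Section \ref{sec:quenched}. The estimates which involve only the walk are in the appendix. The letters $c$ and $C$ denote positive constants which may change from line to line.

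\section{The Fourier estimate: Proof of Theorem \ref{fourier}}\label{sec:fourier}

In this section, constants depend only on the law of $X_1$.

\subsection{Some notation.}
Let $\tau_y:=\inf\{k\ge0:S_k=y\}$ and $R_n:=\#\{y:\tau_y<n\}$. Set $G_n(y):=\EE[N_n(y)]$ and $w_n:=G_n/n$. Thus $w_n$ is the law of the walk at an independent uniform time in $\{0,\dots,n-1\}$. List the points of its support by nonincreasing mass. Let $V_n$ be the least integer such that the first $V_n$ points have total mass at least $1/2$, let $A_n$ be the set of these points, and set
$$p_n:=\lceil V_n/r_n\rceil.$$
The next lemma is proved in the appendix.

\begin{lem}\label{walk}
For all $1\le m\le n$, $y\in\ZZ^d$ and integers $j\ge1$,
\begin{itemize}
\item[(a)] $G_n(y)\le g_n$ and $1\le g_m\le g_n\le2(n/m)g_m$;
\item[(b)] $r_n\le\EE[R_n]\le2r_n$ and $\EE[R_n^2]\le8r_n^2$;
\item[(c)] $\EE[N_n(0)^2]\le2g_n^2$ and $\EE[\sum_zN_n(z)^j]\le j!\,ng_n^{j-1}$;
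\item[(d)] $r_m/r_n\le C\sqrt{m/n}$ and $w_n(A_m)\le C\sqrt{m/n}$.
\end{itemize}
In particular $r_n\ge c\sqrt n$ and $g_n\le Cr_n$.
\end{lem}

By (a), $V_n\ge r_n/2$. Moreover every point of rank at least $V_n$ has mass at most $1/V_n$. Hence
\begin{equation}\label{spread}
1\le p_n\le3V_n/r_n\qquad\text{and}\qquad w_n\big(\{y:w_n(y)\le1/V_n\}\big)\ge\tfrac12.
\end{equation}

Set $\rho:=\sqrt\psi$ and $\rho_n(t):=\max_{1\le j\le g_n}\rho(jt)$, so that $\Lambda_n=r_n\rho_n^2\le n$. Since
$$\psi(u)=\EE[1-\cos(u\tilde\xi)]=\tfrac12\EE\big[|e^{iu\tilde\xi}-1|^2\big],$$
the function $\rho$ is even and subadditive. For real $1\le a\le b$, every integer in $[1,b]$ is a sum of at most $4b/a$ integers of $[1,a]$. Therefore
\begin{equation}\label{subadd}
\max_{1\le j\le b}\rho(jt)\le\frac{4b}a\max_{1\le j\le a}\rho(jt).
\end{equation}
Together with Lemma \ref{walk}(a), this gives for $m\le n$,
\begin{equation}\label{lambdamn}
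\Lambda_n(t)\le16\,\frac nm\,\frac{g_n}{g_m}\,\Lambda_m(t)\le32\,(n/m)^2\Lambda_m(t).
\end{equation}

\subsection{Scheme of the proof.}
Given $(S_0,\dots,S_m)$, let $(S'_0,\dots,S'_m)$ be a copy of the walk conditioned to end at $S_m$. We call it the \emph{twin} of the first path. The two paths have the same law, and they are independent given their common endpoint. Let $N'_m$ be the local time of the twin, and set $D:=N_m-N_m'$.

\begin{prop}\label{twins}
There exist $c_1,C_1,q,m_0>0$ such that, whenever $m\ge m_0$ and $\rho_m(t)>0$, the set
$$\Gamma:=\{y\,:\,\rho(tD(y))\ge c_1\rho_m(t)\}\subset\supp D$$
satisfies, with probability at least $q$,
\begin{equation}\label{good}
\#\Gamma\ge c_1r_m\qquad\text{and}\qquad\#\supp D\le C_1r_m.
\end{equation}
\end{prop}

\begin{prop}\label{moments}
There exist $c_2>0$ and $K_0\ge2$ with the following property. Let $K\ge K_0$ be an integer, assume that $\Lambda_n(t)\ge K^6$, and set $\ell:=\lfloor n/(2K)\rfloor$. Then
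$$\EE\big[M_n(t)^{p_\ell}\big]\le\exp(-c_2Kp_\ell).$$
\end{prop}

Theorem \ref{fourier} follows from Proposition \ref{moments} with $K=\lfloor\Lambda_n(t)^{1/6}\rfloor$ and Jensen's inequality. If this $K$ is smaller than $K_0$, we simply use $M_n(t)\le1$.

\subsection{Proof of Proposition \ref{twins}.}
Write $m':=\lfloor m/2\rfloor$. The surgery is the content of the next lemma.

\begin{lem}\label{surgery}
There exist $x_0\in\ZZ^d$ and $c_0\in(0,1]$ such that the following holds for large $m$. For every $y\in\ZZ^d$ and every integer $1\le J\le\max(1,c_0g_m)$, there is a set $\E$ of paths of length $m$ with
$$\PP(\E)\ge c_0\,\PP(\tau_{y-x_0}<m'),$$
and an injective map $\sigma$ on $\E$ which rearranges the steps of each path and decreases $N_m(y)$ by exactly $J$.
\end{lem}

\begin{proof}
Assume first that $(g_m)$ is bounded. If $c_0$ is small, only $J=1$ occurs. Fix distinct points $x_0,x_1$ in the support of $X_1$, write $\tau=\tau_{y-x_0}$, and let
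$$\E:=\{\tau<m',\ X_{\tau+1}=x_0,\ X_{\tau+2}=x_1\}.$$
Let $\sigma$ exchange the steps $\tau+1$ and $\tau+2$. The only position which changes is $S_{\tau+1}$, which was $y$ and is no longer $y$. Since $\tau$ is unchanged, $\sigma$ is injective. The bound on $\PP(\E)$ follows from the Markov property.

Assume now that $g_m\to\infty$, and take $x_0=0$. We begin with $y=0$. Let $l:=\lfloor\varepsilon m'\rfloor$, where $\varepsilon\in(0,1/2)$ is fixed below, and let $1\le J\le g_l/2$. Denote by $\theta$ the time of the $J$-th return to $0$. By Lemma \ref{walk}(c) and the Paley--Zygmund inequality,
$$\PP(\theta<l)\ge\PP\big(N_l(0)>g_l/2\big)\ge1/8.$$
By the Markov property at time $\theta$ and Lemma \ref{walk}(a),(b),
$$\sum_{u=l}^{m'-1}\PP\big(\theta<l,\ -S_u\in\{S_0,\dots,S_\theta\}\big)\le\EE[R_l]\,g_{m'}\le2r_lg_{m'}.$$
One of the terms is thus at most $4r_l/r_{m'}\le C\sqrt\varepsilon$. We fix $\varepsilon$ so that this is at most $1/16$. For the corresponding deterministic $u$, the event
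$$\E:=\big\{\theta<l,\ -S_u\notin\{S_0,\dots,S_\theta\}\big\}$$
has probability at least $1/16$. On $\E$, let $\sigma$ replace the first $u$ steps by
$$(X_{\theta+1},\dots,X_u,X_1,\dots,X_\theta).$$
In words, the first $J$ excursions from $0$ are cut out and attached at $S_u$. There they avoid $0$, by the definition of $\E$. So $N_m(0)$ decreases by exactly $J$. On the new path, the time $u-\theta$ is the $J$-th last visit to $S_u$ strictly before $u$. Hence $\theta$ can be recovered, and $\sigma$ is injective.

For general $y$, on the event $\{\tau_y<m'\}$ we apply this construction to the $u$ steps which follow $\tau_y$. This is possible because $\tau_y+u<m$, and it does not change $\tau_y$. Finally $g_l/2\ge\max(1,c_0g_m)$ for small $c_0$ and large $m$, by Lemma \ref{walk}(a).
\end{proof}

We now prove the proposition. By \eqref{subadd}, we can choose $J$ in Lemma \ref{surgery} with $\rho(Jt)\ge c_0\rho_m(t)/4$. Let $c_1\le c_0/8$, and fix $y$. A pair $(\omega,\omega')$ of paths with common endpoint $x$ has probability $\PP(\omega)\PP(\omega')/\PP(S_m=x)$. Consequently the map
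$$(\omega,\omega')\mapsto(\sigma\omega,\omega'),\qquad\omega\in\E,$$
is injective and preserves the probability of each pair. It changes $D(y)$ into $D(y)-J$. Since
$$\rho(Jt)\le\rho(tD(y))+\rho(t(D(y)-J)),$$
the point $y$ belongs to $\Gamma$ for at least one of the two pairs. So $2\PP(y\in\Gamma)\ge\PP(\E)$. Summing over $y$, we get
$$\EE[\#\Gamma]\ge\frac{c_0}2\,\EE[R_{m'}]\ge\frac{c_0}6\,r_m.$$
On the other hand $W:=\#\supp D$ satisfies $\#\Gamma\le W$ and $\EE[W^2]\le32r_m^2$. Distinguishing the cases $\#\Gamma<c_1r_m$, $W>C_1r_m$ and \eqref{good}, we find
$$\frac{c_0}6\le c_1+\frac{32}{C_1}+C_1\,\PP\big(\text{\eqref{good} holds}\big).$$
It remains to take $c_1=c_0/24$ and $C_1$ large.\hfill$\square$

\subsection{Proof of Proposition \ref{moments}.}
Write $p=p_\ell$ and $m:=\lfloor\ell/(LK^2)\rfloor$, where $L\ge1$ is a constant fixed below. Since $n\ge\Lambda_n(t)\ge K^6$, we can choose $K_0$, depending on $L$, so that $m\ge n/(8LK^3)\ge m_0$. By \eqref{lambdamn},
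\begin{equation}\label{lambdam}
\Lambda_m(t)\ge2^{-11}L^{-2}.
\end{equation}

\smallskip\noindent\emph{Step 1: blocks and twins.}
Let $U_1,\dots,U_K$ be i.i.d.\ and uniform on $\{0,\dots,\ell-1\}$, independent of $(S,\xi)$. Set $s_i:=U_1+\dots+U_i+(i-1)m$. The $i$-th \emph{block} consists of the $m$ steps which follow time $s_i$. Note that $s_K+m\le2K\ell\le n$. Let $\G$ be generated by $\xi$, the $U_i$, the steps outside the blocks, and the sum of the steps in each block. Then $S_n$ is $\G$-measurable, and the blocks are independent bridges given $\G$. Hence
$$M_n(t)=\EE^\xi\Big[\big|\EE^\xi[e^{itZ_n}\mid S_n]\big|\Big]\le\EE^\xi\Big[\prod_{i=1}^K|z_i|\Big],$$
where $z_i$ is the conditional characteristic function at $t$, given $\G$, of $\sum_{s_i\le k<s_i+m}\xi_{S_k}$.

Give each block a twin, independently given $\G$. Let $D_i:\ZZ^d\to\ZZ$ be the difference between the local times of the $i$-th block and of its twin, both started from $S_{s_i}$. Set
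$$F_i:=\frac12\Big(1+\cos\Big(t\sum_yD_i(y)\xi_y\Big)\Big)\in[0,1].$$
We have $|z_i|\le(1+|z_i|^2)/2=\EE[F_i\mid\G]$, and the $F_i$ are independent given $\G$. Thus $M_n(t)\le\EE^\xi[\prod_{i\le K}F_i]$.

Now take $p$ independent copies of the walk, the waiting times and the twins, all in the same scenery. Number the $pK$ blocks copy after copy. We obtain
\begin{equation}\label{product}
\EE[M_n(t)^p]\le\EE\Big[\prod_{i=1}^{pK}F_i\Big].
\end{equation}

\smallskip\noindent\emph{Step 2: selection of blocks.}
Let $\F_i$ be generated by the waiting times, steps and twins up to the end of block $i$, in this numbering. These $\sigma$-fields are independent of $\xi$. We can write
$$D_i(y)=D^{(i)}(y-x_i-Y_i).$$
Here $x_i$ is the endpoint of the previous block, or $0$ if a new copy starts, and it is $\F_{i-1}$-measurable. The displacement $Y_i$ during the waiting time has law $w_\ell$, and $D^{(i)}$ has the law of $D$. Moreover $\F_{i-1}$, $Y_i$ and $D^{(i)}$ are independent. Let $\Gamma_i:=\{y:\rho(tD_i(y))\ge c_1\rho_m(t)\}$.

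Start with $\B_0:=\emptyset$. We \emph{select} block $i$ if $D^{(i)}$ satisfies \eqref{good} and
$$\#(\Gamma_i\setminus\B_{i-1})\ge c_1r_m/2.$$
We set $\B_i:=\B_{i-1}\cup\supp D_i$ if block $i$ is selected, and $\B_i:=\B_{i-1}$ otherwise. In particular $\#\B_i\le pKC_1r_m$ for all $i$.

Condition on $\F_{i-1}$ and on a value of $D^{(i)}$ satisfying \eqref{good}. The event $\D:=\{w_\ell(Y_i)\le1/V_\ell\}$ has probability at least $1/2$, by \eqref{spread}. The conditional expectation of $\#(\Gamma_i\cap\B_{i-1})\ind_\D$ is at most
$$\frac{C_1r_m\cdot pKC_1r_m}{V_\ell}\le3C_1^2K\,\frac{r_m}{r_\ell}\,r_m\le\frac C{\sqrt L}\,r_m,$$
by \eqref{spread} and Lemma \ref{walk}(d). We fix $L$ so that this is at most $c_1r_m/8$. By Markov's inequality, $\#(\Gamma_i\cap\B_{i-1})\le c_1r_m/2$ with conditional probability at least $1/2-1/4$. Thus, by Proposition \ref{twins},
\begin{equation}\label{selected}
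\PP(\text{block $i$ is selected}\mid\F_{i-1})\ge q/4.
\end{equation}

\smallskip\noindent\emph{Step 3: integration of the scenery.}
Since $|\varphi|\le e^{-\psi/2}$, on the event that block $i$ is selected we have
$$\EE\big[F_i\,\big|\,\F_{pK},\,(\xi_y)_{y\in\B_{i-1}}\big]\le\frac12\Big(1+\prod_{y\notin\B_{i-1}}|\varphi(tD_i(y))|\Big)\le\frac12\big(1+e^{-c_1^3\Lambda_m(t)/4}\big).$$
By \eqref{lambdam}, this is at most a constant $\kappa<1$. Given $\F_{pK}$, the factors $F_j$ of the selected blocks $j<i$ depend only on $(\xi_y)_{y\in\B_{i-1}}$. In \eqref{product} we bound by $1$ the factors which are not selected, and we integrate the others from the last to the first. If $H$ is the number of selected blocks, \eqref{selected} gives
$$\EE[M_n(t)^p]\le\EE[\kappa^H]\le\big(1-q(1-\kappa)/4\big)^{pK}.$$
This proves the proposition.\hfill$\square$

\section{The scale of $Z_n$: Proof of Theorem \ref{compact}(i)}\label{sec:scale}

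From now on, constants may also depend on the law of $\xi_0$. Adding a constant to the scenery only changes the centering of $Z_n$. So, in this section and in Section \ref{sec:quenched}, we assume that $0$ is a median of $\xi_0$. The symmetrization inequality $\PP(|\xi_0|>v)\le2\PP(|\tilde\xi|>v)$ and the inequality $(a-b)^2\le2a^2+2b^2$ then give
\begin{equation}\label{symm}
\tfrac14\Psi(u)\le\EE[\min(1,u^2\xi_0^2)]\le2\Psi(u).
\end{equation}
The function $\Psi$ is continuous, nondecreasing and positive on $(0,\infty)$, and $\Psi(au)\le a^2\Psi(u)$ for $a\ge1$. In particular $u_n\to0$ and $B_n\to\infty$. Since $1-\sin(x)/x\ge c\min(1,x^2)$, we also have
\begin{equation}\label{average}
\psi(u)\le2\Psi(u)\qquad\text{and}\qquad\Psi(u)\le\frac Cu\int_0^u\psi(v)\,dv.
\end{equation}
If \eqref{F} holds, iteration yields $\gamma>0$ such that, for each fixed $T>0$,
\begin{equation}\label{power}
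\Psi(v)\ge c\,(v/u)^\gamma\,\Psi(u)\qquad\text{for }0<u\le v\le T.
\end{equation}
With Lemma \ref{walk}(a), this shows that under \eqref{F},
\begin{equation}\label{doubling}
B_n\asymp B_m\qquad\text{for }m\le n\le2m.
\end{equation}

\subsection{A truncation bound.}

\begin{lem}\label{trunc}
For all $n\ge1$ and $u>0$, there is a real number $e_{n,u}$ such that
$$\PP\big(|Z_n-e_{n,u}|>xg_n/u\big)\le4(1+x^{-2})\,r_n\Psi(u)\qquad\text{for all }x>0.$$
\end{lem}

\begin{proof}
Let $\bar Z_n$ be the RWRS built with $\bar\xi_y:=\xi_y\ind_{\{|u\xi_y|\le1\}}$, and let $e_{n,u}:=n\EE[\bar\xi_0]$. By \eqref{symm},
$$\PP(Z_n\ne\bar Z_n)\le\EE[R_n]\,\PP(|u\xi_0|>1)\le4r_n\Psi(u).$$
Since $\EE[\bar Z_n\mid S]=e_{n,u}$, we have
$$\var(\bar Z_n)=\var(\bar\xi_0)\,\EE\Big[\sum_yN_n(y)^2\Big]\le4r_n\Psi(u)(g_n/u)^2.$$
We conclude with Chebyshev's inequality.
\end{proof}

\subsection{Necessity of \eqref{F}.}
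Assume that $(Z_n-a_n)/b_n$ is stochastically compact. Then there is no subsequence along which $(Z_n-e_n)/b_n\to0$ in probability for some constants $e_n$. Set $v_n:=g_n/b_n$. We claim that
\begin{equation}\label{vn}
\Psi(v_n)\asymp1/r_n.
\end{equation}
The lower bound follows from the preceding remark and Lemma \ref{trunc} with $u=v_n$. For the upper bound, tightness provides $\delta\in(0,1)$ such that $|\EE[e^{itZ_n}]|\ge1/2$ for all $n$ and $|t|\le\delta/b_n$. By Theorem \ref{fourier}, $\Lambda_n(t)\le C$ for these $t$. Taking $j=\lfloor g_n\rfloor$ in the definition of $\Lambda_n$, we get $r_n\psi(u)\le C$ for $0\le u\le\delta v_n/2$. Now \eqref{average} gives $r_n\Psi(\delta v_n/2)\le C$, and \eqref{vn} follows.

By \eqref{vn} and Lemma \ref{walk}(d), there is an integer $L\ge2$ such that $\Psi(v_{Ln})\le\Psi(v_n)/2$ for all $n$. The variable $Z_{Ln}$ is a sum of $L$ variables distributed as $Z_n$, so $(Z_{Ln}-La_n)/b_n$ is tight. If $b_{Ln}/b_n$ were unbounded, $(Z_{Ln}-La_n)/b_{Ln}$ would tend to $0$ in probability along a subsequence, which is excluded. Hence $b_{Ln}\le C'b_n$, and $v_{Ln}\ge v_n/C'$, for some $C'>1$.

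The sequence $x_j:=v_{L^j}$ therefore decreases to $0$, with $x_{j+1}\ge x_j/C'$. For $x_{j+2}\le u\le x_{j+1}$,
$$\Psi(C'^2u)\ge\Psi(x_j)\ge2\Psi(x_{j+1})\ge2\Psi(u).$$
This is \eqref{F}. Finally \eqref{vn} says that $\Psi(v_n)\asymp\Psi(u_n)$. So $v_n\asymp u_n$ by \eqref{power}, that is $b_n\asymp B_n$.

\subsection{Sufficiency of \eqref{F}.}
We call $T$ a \emph{cutoff} if $T=\pi/h$ in the lattice case, and if $T$ is any positive integer in the nonlattice case. In both cases $\psi>0$ on $(0,T]$.

\begin{lem}\label{decay}
Assume \eqref{F}. There is $\eta>0$ such that, for each cutoff $T$, there are $c_3,c,C>0$ with
\begin{equation}\label{lambdalow}
\Lambda_n(s/B_n)\ge c_3|s|^{6\eta}\qquad\text{for large $n$ and }1\le|s|\le TB_n,
\end{equation}
and
\begin{equation}\label{Mdecay}
\EE[M_n(s/B_n)]\le Ce^{-c|s|^\eta}\qquad\text{for all $n\ge1$ and }|s|\le TB_n.
\end{equation}
\end{lem}

\begin{proof}
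For small $u>0$, condition \eqref{F} gives
$$\Psi(u)\le\Psi(\lambda u)-\Psi(u)\le\lambda^2\,\EE\big[u^2\tilde\xi^2\ind_{\{|u\tilde\xi|\le1\}}\big]\le3\lambda^2\psi(u).$$
By continuity, $\psi\ge c\Psi$ on $[0,T]$. Let $n$ be so large that $r_n\Psi(u_n)=1$ and $u_n\le\min(1,T)$. Let $1\le s\le TB_n$, and put $t:=s/B_n$ and $v:=\min(g_nt,T)\ge u_n$. The integer $j:=\lfloor v/t\rfloor$ lies in $[1,g_n]$, and $v/2\le jt\le v$. Hence, by \eqref{power},
$$\Lambda_n(t)\ge r_n\psi(jt)\ge c\,r_n\Psi(v)\ge c\,(v/u_n)^\gamma=c\min(s,T/u_n)^\gamma.$$
Next $1/r_n=\Psi(u_n)\ge\Psi(1)u_n^2$ and $g_n\le Cr_n$, so that $B_n\le Cu_n^{-3}$. Therefore $T/u_n\ge cs^{1/3}$. As $\Lambda_n$ is even, this proves \eqref{lambdalow} with $\eta=\gamma/18$. Theorem \ref{fourier} gives \eqref{Mdecay} in the same range. In the remaining cases $s$ is bounded, and it suffices to enlarge $C$.
\end{proof}

Assume \eqref{F}, and let $a\ge1$. Lemma \ref{trunc} with $u=u_n/a$ and $x=1$, together with \eqref{power}, gives
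$$\PP(|Z_n-e_{n,u}|>aB_n)\le Ca^{-\gamma}.$$
When this is less than $1/2$, any median $a_n$ of $Z_n$ is within $aB_n$ of $e_{n,u}$. So $(Z_n-a_n)/B_n$ is tight. By \eqref{Mdecay}, the characteristic function of any limit law vanishes at infinity, and this law is nondegenerate. This ends the proof of Theorem \ref{compact}(i).\hfill$\square$

\section{Fourier inversion: Proof of Theorems \ref{annealed} and \ref{compact}}\label{sec:local}

\subsection{A reduction to characteristic functions.}
The following lemma is standard, see \cite{Stone}. We write $\hat\mu$ for the characteristic function of a law $\mu$.

\begin{lem}\label{inversion}
Let $\mu_n$ be laws on $\RR^k$, and let $b_{n,j}\to\infty$ for each $j\le k$. In the lattice case, assume that $\mu_n$ is carried by a translate of $\prod_j(h/b_{n,j})\ZZ$. Let $\mu$ be a law with $\hat\mu$ integrable, and let $f$ be its continuous density. If, for every cutoff $T$,
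\begin{equation}\label{L1}
\int_{\RR^k}\Big|\hat\mu_n(s)\ind_{\{|s_j|\le Tb_{n,j}\ \forall j\}}-\hat\mu(s)\Big|\,ds\longrightarrow0,
\end{equation}
then, uniformly in $x\in\RR^k$,
\begin{equation}\label{box}
h^{-k}\,b_{n,1}\cdots b_{n,k}\ \mu_n\Big(x+\prod_j[0,h/b_{n,j})\Big)\longrightarrow f(x).
\end{equation}
\end{lem}

\begin{proof}
In the lattice case, the box contains exactly one point $z$ of the translated lattice, and the left side of \eqref{box} equals
$$(2\pi)^{-k}\int_{\{|s_j|\le\pi b_{n,j}/h\ \forall j\}}e^{-is\cdot z}\hat\mu_n(s)\,ds.$$
This is $f(z)+o(1)$ uniformly, and $f$ is uniformly continuous.

In the nonlattice case, let $H$ be continuous and integrable, with $\hat H(t):=\int e^{-it\cdot z}H(z)\,dz$ compactly supported. With coordinatewise products and quotients by $b_n=(b_{n,j})_j$,
$$b_{n,1}\cdots b_{n,k}\int H(b_n(z-x))\,\mu_n(dz)=(2\pi)^{-k}\int\hat H(s/b_n)\,e^{-is\cdot x}\hat\mu_n(s)\,ds.$$
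By \eqref{L1}, this tends to $f(x)\int H$ uniformly in $x$. So it suffices to squeeze $\ind_{[0,h)^k}$ between two such functions with arbitrarily close integrals. For $k=1$, Selberg's functions $H_-\le\ind_{[0,h)}\le H_+$ do this, see \cite{Vaaler}. For general $k$, use
$$\prod_jH_+(z_j)\qquad\text{and}\qquad\prod_jH_+(z_j)-\sum_i(H_+-H_-)(z_i)\prod_{j\ne i}H_+(z_j).$$
\end{proof}

\subsection{End of the proof of Theorems \ref{annealed} and \ref{compact}.}
Assume \eqref{F}, and fix $j\le k$. Condition on the scenery, on the steps outside the $j$-th time period, and on the sum of the steps inside it. This determines $\Delta_i$ for every $i\ne j$. Since the law of the scenery is invariant under translations, we get $|\EE[e^{it\cdot\Delta}]|\le\EE[M_{n_j}(t_j)]$. Taking the geometric mean over $j$ and using \eqref{Mdecay}, we obtain for every cutoff $T$,
\begin{equation}\label{multi}
|\EE[e^{it\cdot\Delta}]|\le C\exp\Big(-c\sum_{j=1}^k|B_{n_j}t_j|^\eta\Big)\qquad\text{for }t\in[-T,T]^k.
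\end{equation}

\smallskip\noindent\emph{Proof of} (ii).
By the inversion formula in the lattice case, and by using one fixed majorant in the nonlattice case, there is a cutoff $T$ with
$$\PP\big(\Delta\in x+[0,h)^k\big)\le C\int_{[-T,T]^k}|\EE[e^{it\cdot\Delta}]|\,dt.$$
The upper bound follows from \eqref{multi}. By (i), with probability at least $1/2$ the vector $\Delta$ lies in a deterministic box with sides $CB_{n_1},\dots,CB_{n_k}$. As $\inf_nB_n>0$, this box is covered by at most $C\prod_jB_{n_j}$ translates of $[0,h)^k$. This gives the lower bound.

\smallskip\noindent\emph{Proof of} (iii).
By \eqref{multi}, the characteristic functions of the rescaled vectors are bounded by $C\exp(-c\sum_j|s_j|^\eta)$ on the boxes appearing in \eqref{L1}. The characteristic function of the limit satisfies this bound on all of $\RR^k$, so the limit has a $C^\infty$ density. Dominated convergence gives \eqref{L1}, and Lemma \ref{inversion} applies.

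\smallskip\noindent\emph{Proof of} (iv).
The function $f_n^\xi$ is determined by $\mu_n^\xi$. By Skorohod's theorem we may assume that $\mu_n^\xi\to\mu$ a.s.\ along the subsequence. By \eqref{Mdecay},
$$\EE\big[|\hat\mu_n^\xi(s)|\big]\le Ce^{-c|s|^\eta}\qquad\text{for }|s|\le Tb_n,$$
and $\EE[|\hat\mu(s)|]$ satisfies the same bound on $\RR$. Thus $\int|s|^j|\hat\mu(s)|\,ds$ is a.s.\ finite for every $j$, and $\mu$ has a.s.\ a $C^\infty$ density. By dominated convergence, the expectation of the integral in \eqref{L1} tends to $0$. There are countably many cutoffs, so every subsequence has a further subsequence along which, a.s., \eqref{L1} holds for all of them. Lemma \ref{inversion} then yields the convergence in probability.

\smallskip
Theorem \ref{annealed} follows from (i) and from (iii) with $k=1$.\hfill$\square$

\subsection{Proof of Corollary \ref{stable}.}
Here $\psi(u)\sim c|u|^\beta$ at $0$, so $\Psi(u)\asymp u^\beta$ near $0$ by \eqref{average}. Hence \eqref{F} holds and $B_n\asymp b_n:=g_nr_n^{1/\beta}$. Let $Z_n^\circ$ be the RWRS built with the same walk and a scenery with density $f_\beta$. Let $\mu_n$ and $\mu_n^\circ$ be the laws of $Z_n/b_n$ and $Z_n^\circ/b_n$. Given $S$, the variable $Z_n^\circ/|N_n|_\beta$ has density $f_\beta$. So the expectation in the statement is the density of $Z_n^\circ$ at $x$. We have to show that $f_n-f_n^\circ\to0$ uniformly, where $a_n=0$ and $f_n^\circ$ is the density of $\mu_n^\circ$.

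By Lemma \ref{walk},
$$\EE\big[|N_n|_\beta^\beta\big]\le g_n^\beta\,\EE\Big[R_n+g_n^{-2}\sum_yN_n(y)^2\Big]\le4b_n^\beta.$$
In particular $(\mu_n^\circ)$ is tight, and we may work along a subsequence on which it converges to some $\mu$. For every $\varepsilon>0$ we have $|\varphi(u)-\phi(u)|\le\varepsilon|u|^\beta+C_\varepsilon|u|^3$ on $\RR$. Therefore
$$|\hat\mu_n(s)-\hat\mu_n^\circ(s)|\le\EE\Big[\sum_y|\varphi-\phi|\big(sN_n(y)/b_n\big)\Big]\le4\varepsilon|s|^\beta+6C_\varepsilon|s|^3r_n^{1-3/\beta}.$$
So $\mu_n\to\mu$ too, and by Theorem \ref{compact}(iii), $f_n$ converges uniformly to the density $f$ of $\mu$.

The bound \eqref{Mdecay} for the stable scenery dominates $\hat\mu_n^\circ$ on $[-b_n,b_n]$. Since $|N_n|_\beta^\beta\ge n^{\min(\beta,1)}$, we also have
$$\int_{|s|>b_n}|\hat\mu_n^\circ(s)|\,ds\le b_n\int_{|t|>1}\exp\big(-c|t|^\beta n^{\min(\beta,1)}\big)\,dt\longrightarrow0.$$
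Thus $\hat\mu_n^\circ\to\hat\mu$ in $L^1$, and $f_n^\circ\to f$ uniformly.\hfill$\square$

\section{The quenched case: Proof of Theorem \ref{quenched}}\label{sec:quenched}

\subsection{Scheme of the proof.}
Under the hypothesis of Theorem \ref{quenched}, the annealed law of $W_n:=(Z_n-a_n)/b_n$ converges to a mixture $\mu$ of nondegenerate laws, which is nondegenerate. By Theorem \ref{compact} and its proof, \eqref{F} holds, $b_n\asymp B_n$, and $\mu$ has an integrable characteristic function and a $C^\infty$ density $f$.

A modification of the scenery at finitely many sites changes $Z_n$ by a quantity whose quenched absolute mean is $O(g_n)=o(b_n)$. By Kolmogorov's zero-one law, the limit of the quenched law $\mu_n^\xi$ of $W_n$ is then a.s.\ constant, hence equal to $\mu$. The rest of the proof consists of two propositions.

\begin{prop}\label{necessary}
Under the hypothesis of Theorem \ref{quenched},
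\begin{equation}\label{series}
\sum_{j\ge0}\exp(-p_{2^j})<\infty.
\end{equation}
\end{prop}

\begin{prop}\label{sufficient}
Assume \eqref{F} and \eqref{series}. Then, for every cutoff $T$, almost surely,
$$\lim_{a\to\infty}\ \limsup_{n\to\infty}\int_{a\le|s|\le TB_n}M_n(s/B_n)\,ds=0.$$
\end{prop}

We have $|\hat\mu_n^\xi(s)|\le M_n(s/b_n)$, and a.s.\ $\hat\mu_n^\xi\to\hat\mu$ uniformly on compact sets. So the two propositions give \eqref{L1} almost surely, for all cutoffs. Theorem \ref{quenched} then follows from Lemma \ref{inversion}.

\subsection{Proof of Proposition \ref{necessary}.}
We show that the quenched law at time $n=2^j$ can be pushed to the right with probability at least $ce^{-p_n}$, by acting on disjoint sets of sites at different scales.

\smallskip\noindent\emph{Step 1: disjoint sets of sites.}
Fix a large integer $L$, and set
$$A'_j:=A_{2^j}\setminus\bigcup_{1\le i\le j/L}A_{2^{j-Li}}.$$
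By Lemma \ref{walk}(d), $w_{2^j}(A'_j)\ge\frac12-C\sum_{i\ge1}2^{-Li/2}\ge\frac14$. When $j$ runs through one residue class modulo $L$, the sets $A'_j$ are disjoint.

\smallskip\noindent\emph{Step 2: a tilted scenery.}
Let $n=2^j$ be large. Set $\chi(x):=\max(-1,\min(1,u_nx))$ and $\sigma_n^2:=\var\chi(\xi_0)$. As $0$ is a median of $\chi(\xi_0)$, we have $|\EE[\chi(\xi_0)]|\le\sigma_n$, and so $\sigma_n^2\le\EE[\chi(\xi_0)^2]\le2\sigma_n^2$. By \eqref{symm},
\begin{equation}\label{sigma}
1/8\le r_n\sigma_n^2\le2.
\end{equation}
The function $1+(\chi-\EE[\chi(\xi_0)])/2$ is a nondecreasing probability density with respect to the law of $\xi_0$. The law which it defines thus dominates that of $\xi_0$ stochastically. Let $\xi^*$ be a scenery which has this tilted law on $A'_j$ and equals $\xi$ elsewhere. We couple it with $\xi$ so that $\xi_y^*\ge\xi_y$ and the pairs $(\xi_y,\xi_y^*)$ are independent, and independent of $S$. Define $Z_n^*$ and $W_n^*:=(Z_n^*-a_n)/b_n$ with $\xi^*$ and the same walk.

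For $y\in A'_j$, the variable $\zeta_y:=\chi(\xi_y^*)-\chi(\xi_y)$ lies in $[0,2]$ and has mean $\sigma_n^2/2$. Its variance is therefore at most $\sigma_n^2$. Since $\xi_y^*-\xi_y\ge\zeta_y/u_n$,
$$\frac{Z_n^*-Z_n}{B_n}\ge H:=\frac1{g_n}\sum_{y\in A'_j}N_n(y)\zeta_y.$$
By \eqref{sigma} and Lemma \ref{walk}(c),
$$\EE[H]=\tfrac12r_n\sigma_n^2\,w_n(A'_j)\ge\tfrac1{64},\qquad\EE[H^2]\le\big(\tfrac12r_n\sigma_n^2\big)^2+2r_n\sigma_n^2\le5.$$
By the Paley--Zygmund inequality and $b_n\asymp B_n$, we get $\PP(W_n^*\ge W_n+c)\ge c$.

Let $\vartheta$ be a continuous increasing bijection from $\RR$ onto $(0,1)$, and let $\Phi_n(\xi):=\EE^\xi[\vartheta(W_n)]$. We always have $W_n^*\ge W_n$, and $(W_n)$ is tight. Hence there is $\delta>0$ such that, for large $j$,
$$\EE[\Phi_n(\xi^*)]\ge\EE[\Phi_n(\xi)]+3\delta.$$
By hypothesis $\Phi_n(\xi)\to\Phi:=\int\vartheta\,d\mu$ almost surely, hence in mean. Let $\D_j$ be the set of sceneries for which $\Phi_{2^j}>\Phi+\delta$. Since $\Phi_n\le1$, we conclude that $\PP(\xi^*\in\D_j)\ge\delta$ for large $j$.

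\smallskip\noindent\emph{Step 3: the Borel--Cantelli argument.}
Integrate $\ind_{\D_j}$ over the coordinates outside $A'_j$, and let $\E_j$ be the set of sceneries for which the result is at least $\delta/2$. This set depends only on the coordinates in $A'_j$. Outside $A'_j$ the two sceneries agree, so $\PP(\xi^*\in\E_j)\ge\delta/2$ for large $j$.

The density of the law of $\xi^*$ with respect to that of $\xi$ has second moment
$$(1+\sigma_n^2/4)^{\#A'_j}\le\exp\big(V_n/(2r_n)\big)\le e^{p_n}.$$
By the Cauchy--Schwarz inequality,
$$\PP(\xi\in\E_j)\ge\tfrac14\delta^2\exp(-p_{2^j}).$$
Suppose that \eqref{series} fails. Then $\sum_j\PP(\xi\in\E_j)=\infty$ along some residue class modulo $L$, and along this class the events $\{\xi\in\E_j\}$ are independent. The events $\Omega_j:=\{\xi\in\D_j\cap\E_j\}$ satisfy $\PP(\Omega_j)\ge\frac\delta2\PP(\xi\in\E_j)$. Thus, along this class,
$$\sum_j\PP(\Omega_j)=\infty\qquad\text{and}\qquad\PP(\Omega_i\cap\Omega_j)\le4\delta^{-2}\,\PP(\Omega_i)\PP(\Omega_j)\quad(i\ne j).$$
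By the Kochen--Stone lemma \cite{KoS}, these two properties imply that infinitely many $\Omega_j$ occur with probability at least $\delta^2/4$. This contradicts the almost sure convergence of $\Phi_n(\xi)$ to $\Phi$.\hfill$\square$

\subsection{Proof of Proposition \ref{sufficient}.}
The Markov property and the triangle inequality give $M_{n+1}(t)\le M_n(t)$. In view of \eqref{doubling}, it is therefore enough to let $n$ run through the large powers of $2$.

For large $|s|$, let $K(s)$ be the largest power of $2$ with $K(s)^6\le c_3|s|^{6\eta}$, so that $K(s)\asymp|s|^\eta$. Choose $a_0\ge1$ such that $K(s)\ge\max(K_0,4/c_2)$ for $|s|\ge a_0$, and set $\varepsilon(s):=e^{-c_2K(s)/2}$.

Let $a_0\le|s|\le TB_n$. By \eqref{lambdalow}, $n\ge\Lambda_n(s/B_n)\ge K(s)^6$. So $\ell:=n/(2K(s))$ is a power of $2$, and Proposition \ref{moments} applies. By Markov's inequality,
$$\PP\big(M_n(s/B_n)>\varepsilon(s)\big)\le e^{-c_2K(s)p_\ell/2}\le e^{-c_2K(s)/4}\,e^{-p_\ell}.$$
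For fixed $s$, distinct values of $n$ give distinct values of $\ell$. Since $M_n\le1$, summing over the large powers of $2$ gives
$$\EE\Big[\sum_n\int_{a_0\le|s|\le TB_n}\big(M_n(s/B_n)-\varepsilon(s)\big)_+\,ds\Big]\le\int_{|s|\ge a_0}e^{-c_2K(s)/4}\,ds\ \sum_{j\ge0}e^{-p_{2^j}}<\infty.$$
The terms of the series on the left thus tend to $0$ almost surely. On this event, for every $a\ge a_0$,
$$\limsup_n\int_{a\le|s|\le TB_n}M_n(s/B_n)\,ds\le\int_{|s|\ge a}\varepsilon(s)\,ds,$$
and the right side tends to $0$ as $a\to\infty$.\hfill$\square$

\appendix

\section{Control of the Green function and of the range}

We prove Lemma \ref{walk}. Parts (a), (b) and (c) are classical.

The Markov property at time $\tau_y$ gives
$$G_n(y)\le g_n\,\PP(\tau_y<n)\le G_{2n}(y).$$
In particular, the mean number of visits to a given point during any $m$ consecutive times is at most $g_m$. So $g_n\le\lceil n/m\rceil g_m$, and (a) follows. Summing the display over $y$ gives $n\le g_n\EE[R_n]\le2n$. Moreover
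$$\EE[R_n^2]\le2\sum_{y,z}\PP(\tau_y\le\tau_z<n)\le2\,\EE[R_n]^2,$$
again by the Markov property. This proves (b). For (c), expand the powers as sums over times, order the times, and use the independence of the increments.

For (d), let $Q(Y)$ denote the largest atom of the law of $Y$. We use Kesten's inequality \cite{Kesten}: if $Y_1,\dots,Y_j$ are i.i.d.\ nonconstant real variables, then
\begin{equation}\label{kesten}
Q(Y_1+\dots+Y_j)\le\frac{C\,Q(Y_1)}{\sqrt{j(1-Q(Y_1))}},
\end{equation}
with $C$ absolute. It is stated in \cite{Kesten} for concentration functions, and \eqref{kesten} is obtained by letting the length of the intervals tend to $0$. It applies to $\ZZ^d$, which is isomorphic to a subgroup of $\RR$.

Mark each positive integer with probability $1/m$, independently of each other and of $S$. Let $t_1<t_2<\cdots$ be the marked times, with $t_0=0$. The variables $Y_j:=S_{t_j}-S_{t_{j-1}}$ are i.i.d. Set $J:=\lceil2n/m\rceil$. For $1\le k<n$, Markov's inequality shows that there are fewer than $J$ marks before $k$ with probability at least $1/2$. So $k\in\{t_1,\dots,t_J\}$ with probability at least $1/(2m)$. It follows that, for every $A\subset\ZZ^d$,
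\begin{equation}\label{marks}
n\,w_n(A)\le1+2m\sum_{j=1}^J\PP(Y_1+\dots+Y_j\in A).
\end{equation}

Since $t_1\ge1$, we have $Q(Y_1)\le Q(X_1)<1$. Cutting time into intervals of length $m$, we also have
$$Q(Y_1)\le\frac{g_m}m\sum_{i\ge0}e^{-i}\le\frac2{r_m}.$$
By \eqref{kesten} and \eqref{marks} with $A=\{0\}$, we get $g_n\le1+Cg_m\sqrt{n/m}$. This gives the first inequality in (d).

For the second one, let $\nu$ be the law of $Y+X_1$, where $Y$ is independent of $X_1$ and has law $w_m$ conditioned on $\{y:w_m(y)\le1/V_m\}$. By \eqref{spread}, the atoms of $\nu$ are at most $\min(2/V_m,Q(X_1))$. As $\PP(t_1=k)\ge1/(em)$ for $1\le k\le m$, the law of $Y_1$ is bounded below by the measure $\nu/(2e)$. We may thus sample the $Y_i$ by drawing each of them from $\nu$ with probability $1/(2e)$, and from another fixed law otherwise. Let $H$ be the number of indices $i\le j$ for which $\nu$ is used. Since $\#A_m=V_m$, inequality \eqref{kesten} gives
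$$\PP(Y_1+\dots+Y_j\in A_m\mid H)\le C(H+1)^{-1/2},$$
the case $H=0$ being trivial. The variable $H$ is binomial, so $\EE[(H+1)^{-1}]\le2e/j$. Hence $\PP(Y_1+\dots+Y_j\in A_m)\le C/\sqrt j$. Now \eqref{marks} yields $n\,w_n(A_m)\le1+C\sqrt{mn}$, which proves (d).

The last assertion of the lemma follows from (d) with $m=1$, since $r_1=1$.\hfill$\square$

\end{document}
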